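\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Normal split submanifolds of higher codimension]
{Normal split submanifolds of higher codimension in rational homogeneous spaces}
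\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the normal split submanifolds of codimension at most $r-3$ in a rational
homogeneous space whose connected automorphism group is simple of rank $r$. In compact
Hermitian symmetric spaces we classify them in every codimension: they are the graphs
in totally geodesic products.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $M$ of a rational homogeneous space $X$ is \emph{normal split} if the
inclusion $T_M\subset T_X|_M$ has a holomorphic retraction
$$
s\colon T_X|_M\to T_M .
$$
Floris and H\"oring proved that $M$ is then rational homogeneous, and they posed the
problem of describing the embedding \cite{FHa}. The following is known:
\begin{itemize}
\item For $X=\PP^n$ one obtains the linear subspaces \cite{vdV59}.
\item Jahnke \cite{Jah05} solved the problem for $\PP(T_{\PP^2})$, and for quadrics
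when $\dim M\geq 2$.
\item For $X$ irreducible Hermitian symmetric, Ding \cite{Din22} showed that $M$ is
abstractly isomorphic to a Hermitian symmetric space.
\item For arbitrary $X$, a normal split divisor is the preimage under a fibration of
a hyperplane in $\PP^n$, a hyperplane section of $Q^n$, or a section of a ruling of
$\PP^1\times\PP^1$ \cite[Thm.1.1]{FHb}.
\end{itemize}

In this paper we pass from divisors to a range of codimensions that grows with the
rank. If $\Aut^\circ(X)$ is simple of classical type with standard representation
$V$, then $X$ is a variety of flags $F_1\subset\dots\subset F_k$ in $V$, which are
isotropic in types $B,C,D$. Put $F_0=0$ and $F_{k+1}=V$. We call $M\subset X$
\emph{standard} if, for some decomposition $V=V'\oplus V''$ (orthogonal in types
$B,C,D$), it is defined by
$$
\begin{array}{ll}
F_j\subset V' \text{ and } V''\subset F_{j+1}\text{ for a fixed } 0\leq j\leq k
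 & \text{ in type } A,\\
F_k\subset V' & \text{ in types } B,C,D.
\end{array}
$$

\begin{theorem}\label{thm:main}
Let $X$ be a rational homogeneous space such that $\Aut^\circ(X)$ is simple of rank
$r$, and let $M\subset X$ be a submanifold of codimension $1\leq c\leq r-3$. Then $M$
is normal split if and only if $\Aut^\circ(X)$ is of classical type and $M$ is
standard.
\end{theorem}

The bound cannot be replaced by $r-2$: the Lagrangian Grassmannian
$LG(3,6)\subset Gr(3,6)$ is normal split, with $r=5$ and $c=3$. In every rank
$r\geq3$ there are non-standard examples $\PP^a\times\PP^b\subset Gr(2,r+1)$ of
codimension $r-1$. For $c=2$ and $r\geq5$ the theorem gives
$\PP^{n-2}\subset\PP^n$, $Q^{n-2}\subset Q^n$, and the inclusions
$X_{n-1}\subset X_n$ in the five series
$$
X_n= Gr(2,n),\quad Fl(1,2;n),\quad Fl(1,n-1;n),\quad OG(2,n),\quad OFl(1,2;n).
$$

For symmetric spaces no bound on the codimension is needed.

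\begin{theorem}\label{thm:hss}
Let $X$ be a Hermitian symmetric space of compact type, not necessarily irreducible.
A submanifold $M\subset X$ is normal split if and only if there is a submanifold
$M_0\times Z\subset X$, totally geodesic for some K\"ahler--Einstein metric on $X$,
such that $M$ is the graph of a morphism $M_0\to Z$.
\end{theorem}

Here $Z$ may be a point. The totally geodesic complex submanifolds are known by the
work of Satake and Ihara \cite{Sat65,Iha67}, so this describes all the embeddings,
for instance into Grassmannians. If $X$ is irreducible, then the normal split
submanifolds of minimal codimension, whose study is suggested at the end of
\cite{FHb}, are totally geodesic. We prove a more general statement, valid in any $X$
for submanifolds tangent to the horizontal distribution (Theorem
\ref{thm:horizontal}). Without this tangency the statement is false (Remark
\ref{rem:limits}).

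Finally we turn the necessary condition of \cite{FHb} into a characterisation, by
showing that the fibration is trivial.

\begin{theorem}\label{thm:divisor}
A smooth prime divisor $M$ in a rational homogeneous space $X$ is normal split if and
only if $(X,M)\simeq(U\times Y,D\times Y)$, where $D\subset U$ is a hyperplane in
$\PP^n$, a smooth hyperplane section of $Q^n$ with $n\geq 3$, or a section of a
ruling of $\PP^1\times\PP^1$.
\end{theorem}

The proof in \cite{FHb} rests on an involution fixing $M$, whose construction is
specific to divisors. We start instead from the map $H^0(X,T_X)\to H^0(M,T_M)$ induced
by $s$, which is also the basic tool of \cite{Din22}. Its transpose $A$ sends
nilpotent orbits of $M$ to nilpotent elements and respects the contact forms; the idea
of using these forms is taken from \cite{FHa}. The difficulty is that $A$ is only a
linear map. For Theorem \ref{thm:hss} we extend $A$ to a free Lie algebra and obtain a
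homomorphism from an equivariant Levi decomposition. For Theorem \ref{thm:main} we
show that $A$, or a lifting of $A$, preserves minimal nilpotent orbits, and that this
makes it a homomorphism on each simple factor, up to a scalar.

\section{Notation and basic facts}

The base field is $\C$. Submanifolds are closed and connected, and $\rho$ denotes the
Picard number. Our reference for nilpotent orbits is \cite{CM93}.

For a rational homogeneous space $X$ we set $G=\Aut^\circ(X)$ and
$\fg=\operatorname{Lie}G=H^0(X,T_X)$. Let $\fp_x$ be the stabiliser of $x\in X$ and
$\fn_x$ its nilradical. The Killing form $(\ ,\ )$ identifies $\Omega_{X,x}$ with
$\fn_x=\fp_x^\perp$. A \emph{grading element} at $x$ is an element $z$ of a Cartan
subalgebra of $\fp_x$ on which the simple roots marked by $\fp_x$ are $1$ and the
other simple roots are $0$. The grading elements at $x$ form the affine space
$z+\fn_x$, and they are conjugate under $\exp\fn_x$. For a $\fg$-module $V$ let
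$V_x^{\geq t}$ be the sum of the eigenspaces of $z$ with eigenvalue at least $t$. Thus
$\fp_x=\fg_x^{\geq0}$ and $\fn_x=\fg_x^{\geq1}$. The largest eigenvalue on $\fg$ is
the \emph{depth}. The subspaces $\fg_x^{\geq-1}/\fp_x\subset T_{X,x}$ form the
\emph{horizontal distribution}, which is all of $T_X$ exactly when $X$ is Hermitian
symmetric.

The following constructions give normal split submanifolds.

\begin{example}\label{ex:fixed}
A component of the fixed locus of an involution is normal split, by the eigenspace
decomposition of $T_X|_M$. Applying this to
$\mathrm{id}_{V'}\oplus-\mathrm{id}_{V''}$, we see that standard submanifolds are
normal split. The non-standard examples after Theorem \ref{thm:main} are also of this
kind.
\end{example}

\begin{example}\label{ex:graded}
Let $K\subset G$ be a connected semisimple subgroup whose Lie algebra $\fk$ is
normalised by a grading element at $x$. Then $\fk\cap\fp_x$ is parabolic, so
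$K\cdot x$ is closed. We call it a \emph{graded submanifold}. The decomposition
$\fg=\fk\oplus\fk^\perp$ is graded, so it induces a $K$-equivariant splitting.
\end{example}

\begin{example}\label{ex:graph}
The graph of a morphism $M_0\to Z$ is normal split in $M_0\times Z$, by the first
projection. Since retractions can be composed, it is normal split in $X$ whenever
$M_0\times Z\subset X$ is.
\end{example}

Let now $M\subset X$ be normal split of codimension $c$. By \cite[Thm.1.2]{FHa} it is
rational homogeneous. We write $H,\fh,\fq_x,\fm_x$ for the analogues of
$G,\fg,\fp_x,\fn_x$. The decomposition $\fh=\bigoplus\fh_i$ into simple ideals
corresponds to a decomposition $M=\prod M_i$. Define
$$
\pi\colon\fg\to\fh,\qquad a\mapsto s(a|_M),
$$
and let $A\colon\fh\to\fg$ be its transpose. For $x\in M$ we have
$\pi(\fp_x)\subset\fq_x$, hence
\begin{equation}\label{eq:A}
A(\fm_x)\subset\fn_x .
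\end{equation}
On $\fm_x$ the map $A$ is the transpose of $s_x$. So for $\xi\in\fm_x$ the covector
$A\xi$ restricts to $\xi$ on $T_{M,x}$.

When $a(x)=0$, the next computation appears in \cite{Din22}.

\begin{lemma}\label{lem:bracket}
If $a,b\in\fg$ are tangent to $M$ at $x$, then $\pi[a,b]-[\pi a,\pi b]\in\fq_x$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,w)$ near $x$ such that $M=\{w=0\}$ and $\ker s$ is spanned by
the $\partial/\partial w_j$. The $u_k$-component of the bracket of $a$ and $b$ is
$a(b(u_k))-b(a(u_k))$. At $x$ it involves only the derivatives of $a(u_k)$ and
$b(u_k)$ along $M$, and on $M$ these functions are the components of $\pi a$ and
$\pi b$.
\end{proof}

The following is a variant of the key lemma of \cite{FHa}.

\begin{lemma}\label{lem:bruhat}
Let $\mathfrak u$ be the nilradical of a Borel subalgebra of $\fg$, and let
$(x(t),\eta(t))$ be a holomorphic arc in $\Omega_X$ with $\eta(t)\in\mathfrak u$. Then
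$\eta(t)$ vanishes on $x'(t)$.
\end{lemma}

\begin{proof}
For general $t$ the arc $x(t)$ stays in one Bruhat cell. There $x'(t)$ is the value of
an element of $\mathfrak u$, and $(\mathfrak u,\mathfrak u)=0$.
\end{proof}

A nilpotent orbit $O$ carries the one-form $\theta_O([a,\eta])=(a,\eta)$, and
$d\theta_O$ is symplectic.

\begin{lemma}\label{lem:orbits}
Let $O\subset\fh$ be a non-zero orbit meeting $\fm_x$. Then a dense open subset of $O$
is mapped by $A$ into a non-zero nilpotent orbit $O'\subset\fg$, and
$$
A^*\theta_{O'}=\theta_O,\qquad \dim O'\leq\dim O+2c .
$$
\end{lemma}

\begin{proof}
The orbit $O'$ exists by \eqref{eq:A}, as there are finitely many nilpotent orbits.
Let $\xi\in O$ be general, and choose $x$ with $\xi\in\fm_x$.

For $v\in\fh$ put $x(t)=\exp(tv)x$ and $\eta(t)=A\exp(t\ad v)\xi\in\fn_{x(t)}$. Write
$\eta(t)=g(t)\cdot A\xi$ with $g(0)=1$, and set $a=g'(0)$. Lemma \ref{lem:bruhat}
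applies to the arc $(g(t)^{-1}x(t),A\xi)$ and shows that $A\xi$ vanishes on
$v(x)-a(x)$. Thus
$$
\theta_{O'}(A[v,\xi])=(a,A\xi)=(v,\xi)=\theta_O([v,\xi]).
$$

The skew form $(A\xi,[a,b])$ on $\fg$ has rank $\dim O'$. The fields tangent to $M$ at
$x$ form a subspace of codimension $c$. By Lemma \ref{lem:bracket} the form restricts
there to $(\xi,[\pi a,\pi b])$, which has rank at most $\dim O$.
\end{proof}

\section{Horizontal submanifolds}

This section is devoted to the following statement, from which we will deduce Theorem
\ref{thm:hss}.

\begin{theorem}\label{thm:horizontal}
Let $X$ be a rational homogeneous space, and let $M\subset X$ be a submanifold tangent
to the horizontal distribution. Then $M$ is normal split if and only if it is the graph
of a morphism $M_0\to Z$ in a graded submanifold $M_0\times Z\subset X$.
\end{theorem}

The condition is sufficient by Examples \ref{ex:graded} and \ref{ex:graph}. From now on
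in this section, $M$ is horizontal and normal split.

\subsection{Construction of a homomorphism}

For $x\in M$ let $\sum z_i\in\bigoplus\fh_i$ be a grading element of $M$ at $x$, let
$d_i$ be the depth of $M_i$, and put $\lambda_x=\sum z_i/d_i$. We filter $H$-modules
$W$ by the eigenvalues of this rescaled element, and denote the result by
$W_x^{\geq t}$. The filtration of $\fg$ remains the one defined by $X$. A linear map
$\phi\colon W\to\fg$ is \emph{filtered} if
$$
\phi(W_x^{\geq t})\subset\fg_x^{\geq t}\qquad\text{for all } x\in M,\ t\in\mathbb R .
$$

\begin{lemma}\label{lem:filtered}
The map $A$ is filtered.
\end{lemma}

\begin{proof}
The eigenvalues of $\lambda_x$ on $\fh$ lie in $[-1,1]$. In view of \eqref{eq:A} it
remains to show that $A(\fh_x^{>-1})\subset\fp_x$ and $A(\fh)\subset\fg_x^{\geq-1}$.

Let $a\in\fn_x$, and let $b\in\fg$ be tangent to $M$ at $x$. Then
$b\in\fg_x^{\geq-1}$, so $[a,b]\in\fp_x$, and Lemma \ref{lem:bracket} gives
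$[\pi a,\pi b]\in\fq_x$. Hence $\pi a\in\fq_x$ acts trivially on $\fh/\fq_x$, and
therefore on its dual $\fm_x$. The vectors of an irreducible module that are killed by
$\fm_x$ form the top eigenspace of $\lambda_x$. Applying this to each $\fh_i$, we get
$\pi(\fn_x)\subset\fh_x^{\geq1}$. The first inclusion is the transpose of this one.

In particular $A(\fq_x)\subset\fp_x$ for all $x\in M$. Let $v\in\fh$, and choose
$\tilde v\in\fg_x^{\geq-1}$ with $\tilde v(x)=v(x)$. Differentiating along
$\exp(tv)x$, we obtain for $q\in\fq_x$
$$
A[v,q]\in[\tilde v,Aq]+\fp_x\subset\fg_x^{\geq-1}.
$$
Since $[\fh,\fq_x]=\fh$, the second inclusion follows.
\end{proof}

\begin{proposition}\label{prop:hom}
There is an injective filtered Lie algebra homomorphism $j\colon\fh\to\fg$.
\end{proposition}

\begin{proof}
Let $\mathfrak f$ be the free Lie algebra on the vector space $\fh$, with its natural
$H$-action, and let $\phi\colon\mathfrak f\to\fg$ be the homomorphism extending $A$.
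The space $\mathfrak f_x^{\geq t}$ is spanned by iterated brackets of eigenvectors in
$\fh$ whose eigenvalues add up to at least $t$. So $\phi$ is filtered by Lemma
\ref{lem:filtered}. Put
$$
\fr=\mathfrak f\Big/\bigcap_{h\in H}h\cdot\ker\phi .
$$
The induced homomorphism $\phi\colon\fr\to\fg$ is filtered, and its kernel contains no
non-zero $H$-submodule.

\emph{Step 1. The algebra $\fr$ has finite dimension.}
It is a direct sum of irreducible $H$-modules $W$. Each has finite multiplicity,
because composition with $\phi$ embeds $\Hom_H(W,\fr)$ into $\Hom(W,\fg)$. If
$W\subset\fr$, then the top eigenvalue $t$ of $\lambda_x$ on $W$ is at most the depth
of $X$. Otherwise $\phi$ would kill all the $W_x^{\geq t}$, $x\in M$, and these span
$W$. Since $\lambda_x$ is positive on every fundamental weight, only finitely many $W$
satisfy this bound.

\emph{Step 2. Definition of $j$.}
A reductive group of automorphisms of a finite-dimensional Lie algebra preserves some
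Levi subalgebra \cite{Mos56}. Let $\mathfrak s\subset\fr$ be an $H$-stable Levi
subalgebra. Its derivations are inner, so the action of $\fh$ on $\mathfrak s$ is given
by a homomorphism $j_0\colon\fh\to\mathfrak s$. This map is $H$-equivariant, so
$j=\phi\circ j_0$ is a filtered homomorphism.

\emph{Step 3. Injectivity.}
Suppose that $j(\fh_i)=0$. Then $j_0(\fh_i)$ is a submodule of $\ker\phi$, so it is
zero. Thus $\fh_i$ acts trivially on $\fr/\operatorname{rad}\fr\simeq\mathfrak s$, and
the space of generators $\fh_i\subset\mathfrak f$ is mapped into
$\operatorname{rad}\fr$. Consequently $A(\fh_i)$ lies in a Borel subalgebra of $\fg$.
It is spanned by nilpotent elements by \eqref{eq:A}, so it lies in the nilradical.

Now apply Lemma \ref{lem:bruhat} to the arcs $(\exp(tv)x,A\exp(t\ad v)\xi)$, where
$v\in\fh$ and $\xi\in\fm_x\cap\fh_i$. We get $(v,\xi)=0$ for all such $v$ and $\xi$,
which is absurd.
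\end{proof}

\subsection{The product structure}

\begin{proof}[Proof of Theorem \ref{thm:horizontal}]
We identify $\fh$ with a subalgebra of $\fg$ by $j$. If $d_i\geq2$, the eigenspaces of
$\lambda_x$ in $\fh_i$ for $1/d_i$ and $-1/d_i$ lie in $\fn_x$ and $\fp_x$
respectively, so they are orthogonal. This is impossible, since the Killing form of
$\fg$ is non-degenerate on $\fh_i$. Hence all $d_i=1$, and $\lambda_x$ has integral
eigenvalues on $\fh$.

Let $\fc$ be the centraliser of $\fh$ in $\fg$. \emph{We claim that at every $x\in M$
there is a grading element of $X$ of the form $\lambda_x+\delta$ with
$\delta\in\fc$.} Start with any grading element $z$ and put $\delta_0=z-\lambda_x$. If
$e\in\fh$ has eigenvalue $k$ for $\lambda_x$, then $e\in\fg_x^{\geq k}$, and so
$$
[\delta_0,e]=[z,e]-ke\in\fg_x^{\geq k+1}.
$$
Write the Casimir operator of $\fh$ on $\fg$ as $C=\sum\ad e_l\circ\ad e^l$, with dual
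bases of eigenvectors. We see that $C$ preserves $\fn_x$ and that
$C\delta_0\in\fn_x$. Moreover $C$ is diagonalisable with kernel $\fc$. So the
projection of $\delta_0$ to $\fc$ is $\delta=\delta_0-P(C)C\delta_0$ for a polynomial
$P$. Thus $\lambda_x+\delta\in z+\fn_x$, which proves the claim.

Let $K$ be the connected subgroup with Lie algebra $\fh\oplus[\fc,\fc]$. By the claim,
$K\cdot x$ is a graded submanifold for every $x\in M$, and the stabiliser of $x$ is
$\fq_x\oplus([\fc,\fc]\cap\fp_x)$. Hence $K\cdot x=M_0\times Z$, where $M_0$ is the
variety of conjugates of $\fq_x$ in $\fh$.

The element $\delta$ is the difference of the commuting semisimple elements
$\lambda_x+\delta$ and $\lambda_x$. So it is semisimple, and its eigenvalues on $\fg$
lie in a finite set independent of $x$. Therefore the pairs $(\lambda_x,\delta)$ fall
into finitely many $K$-conjugacy classes. A grading element determines its point, so
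$M$ is covered by finitely many closed $K$-orbits. Being connected, it lies in one of
them. The projection $M\to M_0$ is the map $x\mapsto\fq_x$, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hss}]
A totally geodesic complex submanifold of a K\"ahler manifold is normal split, by
orthogonal projection. So the condition is sufficient by Example \ref{ex:graph}.

Conversely, every submanifold of $X$ is horizontal. By Theorem \ref{thm:horizontal} we
only have to show that a graded submanifold $K\cdot x$, with grading element $z$, is
totally geodesic for a suitable metric. Choose a maximal compact subgroup of the
reductive group $K\exp(\C z)$ containing the circle $\exp(i\mathbb Rz)$, and extend it
to a maximal compact subgroup $G_c\subset G$. The $G_c$-invariant K\"ahler--Einstein
metric is symmetric, and its symmetry at $x$ lies on this circle. The symmetry
normalises $K\cap G_c$, so the orbit $(K\cap G_c)\cdot x=K\cdot x$ is totally geodesic.
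\end{proof}

\section{Submanifolds of small codimension}

In this section we prove Theorem \ref{thm:divisor}, and we determine the map $A$ in the
situation of Theorem \ref{thm:main}. We use Borel's presentation \cite{Bor53}: with
complex coefficients, $H^*(G/P)$ is the quotient of the polynomial ring
$\C[\mathfrak t]^{W_P}$ by the basic invariants of the Weyl group $W$. For simple $\fg$
their degrees are at most the Coxeter number $h(\fg)$. The dual Coxeter number
satisfies $h^\vee(\fg)\leq h(\fg)$, and the minimal nilpotent orbit has dimension
$2h^\vee(\fg)-2$ \cite{Wan99}.

\subsection{Divisors}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
The listed divisors are normal split by Examples \ref{ex:fixed} and \ref{ex:graph}.
Conversely, by \cite[Thm.1.1]{FHb} we have $M=\varphi^{-1}(D)$, where
$\varphi\colon X\to U$ has connected fibres and $D\subset U$ is as in the statement.
We must show that $\varphi$ is a projection onto a direct factor.

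An irreducible factor of $X$ that fibres over $\PP^1$ is $\PP^1$. This settles the
cases $U=\PP^1$ and $U=\PP^1\times\PP^1$. Otherwise $\rho(U)=1$, and $\varphi$ factors
through one irreducible factor. So we may assume that $G$ is simple, and we have to
exclude $\rho(X)\geq2$. Let $\alpha$ be the simple root marked by $U$, so that the
class of $M$ is the corresponding fundamental weight $\omega$. Let
$\psi\colon X\to X'$ be the contraction that unmarks $\alpha$. Then $M$ is ample on the
fibres of $\psi$.

\emph{1st case. The fibres of $\psi$ are curves.}
The map $M\to X'$ is birational, hence an isomorphism since $M$ is homogeneous. Thus
$N_{M/X}\simeq T_{X/X'}|_M$, which gives $(\omega-\alpha)\omega=0$ in $H^4(G/B)$. So
$(\omega-\alpha)\omega$ is a non-zero $W$-invariant quadratic form. Such a form is
definite, so it is not a product of real linear forms in rank at least two.

\emph{2nd case. The fibres of $\psi$ have dimension at least two.}
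Let $\nu\colon N_{M/X}\to T_X|_M$ be the splitting. Every point of $M$ lies on a curve
in $M$ contracted by $\psi$. On this curve $N_{M/X}$ is ample and $\psi^*T_{X'}$ is
trivial, so $d\psi\circ\nu=0$. Fix $u\in D$. On $\varphi^{-1}(u)$ both $N_{M/X}$ and
$\varphi^*T_U$ are trivial, so the injective map $d\varphi\circ\nu$ has constant image.
Hence
$$
S=\bigcap_{x\in\varphi^{-1}(u)}d\varphi(T_{X/X',x})\neq0 .
$$
The space $S$ is stable under the stabiliser of $u$ in $G$. So it contains the unique
irreducible submodule of $T_{U,u}$, which is spanned by the root spaces
$\fg_{-\gamma}$ such that $\alpha$ has coefficient one in $\gamma$. Take for $\gamma$
the sum of all simple roots. It involves a root marked by $X'$, so at the base point
$\fg_{-\gamma}$ is not contained in $d\varphi(T_{X/X'})$, a contradiction.
\end{proof}

\subsection{Two cohomological bounds}

Closely related bounds are obtained in \cite{MOS,HLL} through effective good
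divisibility. The following argument works in all types.

\begin{lemma}\label{lem:coxeter}
Let $H$ and $G$ be simple groups. If there is a non-constant morphism
$f\colon H/B\to G/P$, then $h(\fh)\leq h(\fg)$.
\end{lemma}

\begin{proof}
Assume that $h:=h(\fh)>h(\fg)$. Let $v$ be an eigenvector of a Coxeter element of $H$
with eigenvalue $e^{2\pi i/h}$. The invariants of degree $0<d<h$ vanish at $v$, so
$p\mapsto p(tv)$ defines a graded homomorphism $H^*(H/B)\to\C[t]/(t^h)$. Its
composition with $f^*$ lifts to a homomorphism $H^*(G/P)\to\C[t]$, because the
relations of $H^*(G/P)$ have degree less than $h$. An ample class $L$ is nilpotent, so
it is mapped to zero. Thus the linear form $f^*L$ vanishes at $v$. The same holds for
the Weyl conjugates of $v$, which span the Cartan subalgebra. So $f^*L=0$ and $f$ is
constant.
\end{proof}

\begin{lemma}\label{lem:picard}
If $G$ is simple of rank $r$ and $M\subset X$ is a submanifold of codimension
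$c\leq r-2$, then $\rho(X)\leq\rho(M)$.
\end{lemma}

\begin{proof}
Otherwise a non-zero class $L\in H^2(X,\mathbb Q)$ restricts to zero on $M$, so
$L\cdot[M]=0$. Thus multiplication by $L$ is not injective on $H^{2c}(G/B)$. The Weyl
group acts on $H^*(G/B)$ by graded ring automorphisms, so we may replace $L$ by a
dominant class. This is the pull-back of an ample class on some $X'=G/P'$.

By Leray--Hirsch, $H^*(G/B)$ is a free graded $H^*(X')$-module. So multiplication by
$L$ is not injective on $H^{2k}(X')$ for some $k\leq r-2$. This is impossible for
$X'=\PP^r$. In all other cases $\dim X'\geq2r-2>2k$, and we contradict the hard
Lefschetz theorem.
\end{proof}

\subsection{Minimal nilpotent orbits}

An embedding of simple Lie algebras has \emph{index one} if it maps the minimal
nilpotent orbit into the minimal nilpotent orbit. We need the following facts from
Dynkin's classification \cite{Dyn52}. In each of them $V=V'\oplus V''$, the subalgebra
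acts trivially on $V''$, and the sum is orthogonal if $V$ carries a form.
\begin{itemize}
\item The index one subalgebras of $\fsl(V)$ are the $\fsl(V')$ and the $\fsp(V')$.
Those of $\fsp(V)$ are the $\fsp(V')$.
\item The index one subalgebras of $\fso(V)$ with $h^\vee>\max(5,\frac12\dim V)$ are
of the form $\fso(V')$.
\item The only proper simple subalgebra of $E_6,E_7,E_8$ with $h^\vee\geq9,14,25$
respectively is $F_4\subset E_6$.
\end{itemize}

\begin{lemma}\label{lem:minimal}
Let $A\colon\fh\to\fg$ be a linear map between simple Lie algebras with minimal orbits
$O$ and $O'$. Suppose that $A$ maps a dense open subset of $O$ into $O'$, and that
$A^*\theta_{O'}$ is a non-zero constant multiple of $\theta_O$. Then a multiple of $A$
is a Lie algebra embedding of index one.
\end{lemma}

\begin{proof}
Normalise the invariant forms so that $[e,[e,a]]=-2(e,a)e$ for $e$ in the minimal
orbit. Then every arc $e(t)$ in this orbit satisfies $[e',e]=-2\theta(e')e$. Rescale
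$A$ so that $A^*\theta_{O'}=\theta_O$.

For general $\xi,\eta\in O$ put $b=(\xi,\eta)\neq0$ and $e(t)=A\exp(t\ad\eta)\xi$. Then
$\theta_{O'}(e')=b$, so $[e',e]=-2be$. Differentiating gives $[e'',e]=-2be'$. At $t=0$
we have
$$
e=A\xi,\qquad e'=A[\eta,\xi],\qquad e''=-2bA\eta .
$$
Hence $[A\eta,A\xi]=A[\eta,\xi]$, and we conclude since $O$ spans $\fh$.
\end{proof}

In types $B,C,D$ we identify $\fg$ with $\Lambda^2V$ or $S^2V$ by means of the form
$\langle\ ,\ \rangle$, and write $vw=v\otimes w\mp w\otimes v$. We also use the larger
algebra
$$
\tilde\fg=\fso(V\oplus\C e),\ \langle e,e\rangle=-1\quad\text{(types $B,D$)},\qquad
\tilde\fg=\fsl(V)\subset V\otimes V\quad\text{(type $C$)}.
$$
These are shared orbit pairs in the sense of Brylinski and Kostant \cite{BK94}.

\begin{proposition}\label{prop:list}
Let $\fg$ be simple of rank $r\geq5$, and let $M$ be normal split with $c\leq r-3$.
Then for each $i$ a multiple of $A|_{\fh_i}$ is one of the following maps:
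\begin{enumerate}
\item[(a)] an isomorphism of Lie algebras $\fh_i\to\fg$;
\item[(b)] an inclusion $\fsl(V')\subset\fsl(V)$, $\fso(V')\subset\fso(V)$ or
$\fsp(V')\subset\fsp(V)$ with $V''\neq0$;
\item[(c)] in types $B,D$, the orthogonal projection to $\fg$ of
$\fso(V')\subset\tilde\fg$, where $V'\subset V\oplus\C e$ is non-degenerate and not
contained in $V$;
\item[(d)] in type $C$, the orthogonal projection to $\fg$ of
$\fsl(V')\subset\tilde\fg$.
\end{enumerate}
In the orthogonal cases and in case {\rm(d)} we have $\dim V'\geq r+2$.
\end{proposition}

\begin{proof}
The minimal orbit $O\subset\fh_i$ meets $\fm_x$. Put $h_i^\vee=h^\vee(\fh_i)$. Lemmas
\ref{lem:orbits} and \ref{lem:coxeter} give
\begin{equation}\label{eq:bound}
\tfrac12\dim O'\leq h_i^\vee-1+c\leq h(\fg)+r-4 .
\end{equation}
Let $O_s$ be the orbit of Jordan type $(3,1,\dots,1)$ in types $B,D$, and of type
$(2,2,1,\dots,1)$ in type $C$. Let $2\mu$ be the least dimension of a non-zero
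nilpotent orbit other than $O_s$ and the minimal one. By \cite[Ch.6 and 8]{CM93} we
have:
$$
\begin{array}{c|ccccccc}
 & A_r&B_r&C_r&D_r&E_6&E_7&E_8\\ \hline
h & r+1&2r&2r&2r-2&12&18&30\\
h^\vee & r+1&2r-1&r+1&2r-2&12&18&30\\
\frac12\dim O_s & &2r-1&2r-1&2r-2&&&\\
\mu & 2r-2&4r-8&3r-3&4r-10&16&26&46
\end{array}
$$
In every column $\mu>h+r-4$. So $O'$ is either the minimal orbit or $O_s$.

\emph{1st case. The orbit $O'$ is minimal.}
By Lemma \ref{lem:minimal} we have an embedding of index one, and
$h_i^\vee\geq h^\vee(\fg)-r+3$ by \eqref{eq:bound}. Apart from (a) and (b), Dynkin's
list leaves $\fsp_m\subset\fsl_{r+1}$ with $m\geq6$, and $F_4\subset E_6$. In these
two cases we apply Lemma \ref{lem:orbits} to the orbit of the highest short root
vector, which meets $\fm_x$. It has dimension $2m-2\leq2r$, respectively $22$. Its
image is not in the minimal orbit, so it lies in an orbit of dimension at least $4r-4$,
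respectively $32$. This gives $c\geq r-2$, a contradiction.

\emph{2nd case. We have $O'=O_s$.}
Then $h_i^\vee\geq r+2$ by \eqref{eq:bound}. The elements of $O_s$ are the $\eta=vw$
with $v,w$ independent and $\langle v,v\rangle=\langle v,w\rangle=0$, where moreover
$\langle w,w\rangle=1$ in the orthogonal case. Up to a constant,
$\theta_{O_s}=\langle dv,w\rangle$. Put
$$
p(\eta)=ve\quad\text{(types $B,D$)},\qquad
p(\eta)=v\otimes w-w\otimes v\quad\text{(type $C$)}.
$$
This element of $\fg^\perp\subset\tilde\fg$ is defined up to sign. The tensor
$p(\eta)^{\otimes2}$ is a quadratic function of $\eta$: it is given by the square of
the matrix $\eta$, respectively by its $2\times2$ minors. The elements
$\eta\pm p(\eta)$ lie in the minimal orbit of $\tilde\fg$. Since the construction is
equivariant and $p(\eta)\perp\fg$, the local maps $\eta\mapsto\eta\pm p(\eta)$ preserve
the forms $\theta$ up to a constant.

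Let $Y=\PP(O)\subset\PP(\fh_i)$ and $L=\mathcal O_Y(1)$. The rational map
$[p\circ A]\colon Y\dashrightarrow\PP(\tilde\fg)$ is given by a line bundle $L_1$ and a
section $\sigma\in\tilde\fg\otimes H^0(Y,L_1)$ without zeros in codimension one. So
$$
(p\circ A)^{\otimes2}=\tau\,\sigma^{\otimes2},\qquad
0\neq\tau\in H^0(Y,L^2\otimes L_1^{-2}).
$$
Hence $L_1$ and $L\otimes L_1^{-1}$ correspond to dominant weights whose sum is the
highest root.

Suppose that $L_1\not\simeq L$. The highest root is a fundamental weight, except in
types $A$ and $C$. So either $L_1$ is trivial, or $\fh_i$ is of type $A$ or $C$ and
$|L_1|$ maps $Y$ onto a projective space. In both cases the closure of the image of
$[p\circ A]$ is a linear space.
\begin{itemize}
\item If $\fg$ is orthogonal, this means that $v$ stays in a fixed isotropic subspace,
of dimension at most $r$.
\item If $\fg$ is symplectic, the isotropic planes spanned by $v,w$ form a linear space
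in $Gr(2,V)$. Either they are the planes in a three-dimensional subspace, which is then
isotropic, or they contain a fixed vector $v_0$. So $\langle dv,w\rangle$ is zero or is
pulled back from the minimal orbit of $\fsp(v_0^\perp/\C v_0)$.
\end{itemize}
Thus $d\theta_O=A^*d\theta_{O_s}$ has rank at most $2r$. But it is symplectic of rank
$2h_i^\vee-2\geq2r+2$, a contradiction.

Therefore $L_1\simeq L$ and $\tau$ is constant. As $H^0(Y,L)=\fh_i^*$, the map
$A+\sqrt\tau\,\sigma\colon\fh_i\to\tilde\fg$ is linear. By Lemma \ref{lem:minimal} it
is a multiple of an embedding of index one. Since $h_i^\vee\geq r+2$, Dynkin's list
gives (c) or (d).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Standard submanifolds are normal split by Example \ref{ex:fixed}, so assume that $M$ is
normal split. If $r=4$, then $c=1$ and Theorem \ref{thm:divisor} applies. Let $r\geq5$.
We go through the cases of Proposition \ref{prop:list}.

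In the classical cases we regard $x\in M$ as a flag in $V$, and its component
$x_i\in M_i$ as a flag in $V'$. The \emph{members} of a flag are its non-zero proper
subspaces (the isotropic ones in types $B,C,D$). We put $n=\dim V$. Dimensions are
computed for general $x\in M$. We use repeatedly that the image of $M$ under a
projection $X\to G/P'$ has codimension at most $c$, and that $ab\geq a+b-1$ for
positive integers $a,b$.

\medskip
\emph{Step 1. Case {\rm(a)} does not occur.}
For $i\neq i'$, any two minimal nilpotent elements of $\fh_i$ and $\fh_{i'}$ lie in a
common $\fm_x$. So $A\fh_i\perp A\fh_{i'}$ by \eqref{eq:A}, and both spaces are
non-zero. In case (a) it follows that $\fh$ is simple and can be identified with $\fg$.
Then \eqref{eq:A} gives $\fp_x\subset\fq_x$, and the inclusion is strict because $c>0$.
Thus $\rho(X)>\rho(M)$, contradicting Lemma \ref{lem:picard}. In particular $\fg$ is
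classical.

\medskip
\emph{Step 2. Type $A$.}
We are in case (b). Let $U$ be a member of $x_i$, and let $F$ be the smallest subspace
in the flag $x$ (possibly $V$) that contains $U$. By \eqref{eq:A} we have
$\Hom(V/(U\oplus V''),U)\subset\fn_x$. Elements of $\fn_x$ map $F$ into the preceding
subspace of the flag, which does not contain $U$. So $F\subset U\oplus V''$, that is,
$F=U\oplus E$ with $E\subset V''$.

Let $u,g,m$ be the dimensions of $U,E,V'$. The subspaces $U\oplus E$ have codimension
$u(n-m-g)+g(m-u)$ in the Grassmannian. If $0<g<n-m$, this is at least $n-2=r-1$. Hence
$F=U$ or $F=U\oplus V''$. In particular $F$ depends only on $x_i$, and it is not
constant.

Two different factors would give members $F(x_1)\subset F'(x_2)$, up to renumbering, of
dimensions $k$ and $k'$. The span $S$ of all the $F(x_1)$ would be a fixed subspace
with $F\subsetneq S\subsetneq F'$. For $l=\dim S$, such pairs have codimension
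$$
k(n-l)+(n-k')(l-k)\geq n-1
$$
in $Fl(k,k';n)$, which is impossible. So $\fh$ is simple. Distinct $U$ give distinct
$F$, and by Lemma \ref{lem:picard} the flag $x$ has no further member. Thus $M$ is
standard.

\medskip
\emph{Step 3. A dimension count in types $B,C,D$.}
The variety of isotropic $k$-planes in dimension $n$ has dimension
$\Delta(k,n)=k(n-k)-k(k\pm1)/2$, with the sign $+$ in the orthogonal case. Hence
\begin{equation}\label{eq:count}
\Delta(u+g,n)-\Delta(u,m)-\Delta(g,n-m)=u(n-m-g)+g(m-2u).
\end{equation}
For $0\neq v\in V$ let $\deg v$ be the largest $t$ with $v\in V_x^{\geq t}$. Vectors
with $\deg v+\deg w>0$ are orthogonal, and the non-zero $V_x^{\geq t}$ with $t>0$ are
the members of $x$. If $vw\in\fn_x$, then $\deg v+\deg w>0$, provided in the orthogonal
case that $v$ and $w$ have independent leading terms.

\emph{Claim. Suppose that subspaces $0\neq U\subset W\subset V$ are given, depending
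algebraically on a general $x\in M$, such that $U$ is the radical of $W$ and
$UW\subset\fn_x$. In the orthogonal case assume that $U\neq W$. Put $u=\dim U$ and
$m=u+\dim W$. If the pairs $(U,W)$ form a family of dimension at most $\Delta(u,m)$,
then $U$ is a member of $x$ and $c\geq u(n-m)$.}

Choose $v\in U$ of minimal degree $a$. We first show that $a+\deg w>0$ for all non-zero
$w\in W$. This is clear in the symplectic case. In the orthogonal case, complete $v$ to
a basis $v,w_1,w_2,\dots$ of $W$ with independent leading terms. Then $a+\deg w_l>0$
for all $l$. The $w_l$ do not span an isotropic space, so one of them has degree at
most zero. Hence $a>0$, and the assertion follows.

So $F=V_x^{\geq a}$ is a member of $x$ with $U\subset F\subset W^\perp$. The space
$W^\perp/U$ is non-degenerate of dimension $n-m$, and $F/U$ is an isotropic subspace,
of dimension $g$ say. Thus $c$ is at least the number \eqref{eq:count}. If $g\geq1$,
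this number is at least
$$
u+(n-m-g)-1+(m-2u)=n-\dim F-1\geq r-1 .
$$
So $g=0$, and the claim is proved.

\medskip
\emph{Step 4. The individual factors in types $B,C,D$.}

\emph{Case} (b). Let $m=\dim V'<n$, and let $U$ be a member of $x_i$ of dimension $u$.

We first exclude that $\fg$ is orthogonal and $m=2u$. Choose a basis of $U$ with
independent leading terms and degrees $a_1\leq a_2\leq\cdots$. Since
$\Lambda^2U\subset\fn_x$, we have $a_1+a_2>0$. So $F=V_x^{\geq a_2}$ is a member of $x$
that is orthogonal to $U$ and contains a hyperplane of $U$. Then $F+U=U\oplus E$, with
$E\subset V''$ isotropic of dimension $g$, and $F$ has codimension at most one in this
space. We have
$$
\Delta(k-1,n)-(k-1)=\Delta(k,n)-(n-2k).
$$
So, whether this codimension is zero or one, \eqref{eq:count} yields
$$
c\geq u(n-m-g)-(n-2u-2g)=(u-1)(n-m-g)+g\geq n-u-2\geq r-2,
$$
a contradiction.

The Claim now applies to $W=U^\perp\cap V'$. Thus every member of $x_i$ is a member of
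$x$. In the orthogonal case we also have $m\neq2u+2$, since otherwise
$c\geq u(n-m)\geq n-u-3\geq r-2$. Hence $\rho(M_i)$ equals the number of members of
$x_i$.

\emph{Case} (c). Let $\iota\colon V'\to V$ be the projection and $\ell\neq0$ the
coordinate along $e$. Up to a constant $A(vw)=\iota v\,\iota w$, and
$$
\langle\iota v,\iota w\rangle=\langle v,w\rangle+\ell(v)\ell(w).
$$
Let $U'$ be a member of a general $x_i$, and take $v\in U'$ with $\ell(v)=1$. If
$2\dim U'<\dim V'$, there is a non-isotropic $w\in V'$ orthogonal to $U'$. Subtracting
a multiple of $v$, we may assume $\ell(w)=0$. Then $vw\in\fm_x$, but $\iota v$ and
$\iota w$ span a non-degenerate plane. So $A(vw)$ is not nilpotent, contradicting
\eqref{eq:A}.

Hence $M_i$ is a spinor variety, and $\rho(M_i)=1$. The space $W=\iota U'$ has radical
$U=U'\cap V$. Here $m=2u+1$ and $\dim M_i=u(u+1)/2=\Delta(u,m)$. By the Claim, $U$ is a
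member of $x$. If $n>m$, then $c\geq u(n-m)\geq n-u-2\geq r-2$. So $n=2r+1$ and $u=r$.

\emph{Case} (d). We have $\fh_i\subset V'\otimes W'$, where $V',W'\subset V$ have
dimension $m\geq r+2$ and are dual to each other under the symplectic form. Up to a
constant $A(v\otimes w)=vw$. Let $U$ be a member of a general $x_i$, and let
$W\subset W'$ be its annihilator. Then $UW\subset\fn_x$, so the minimal degrees $a$ on
$U$ and $b$ on $W$ satisfy $a+b>0$.

Exchanging $V'$ and $W'$ if necessary, assume that $a>0$. Then $F=V_x^{\geq a}$ is a
member of $x$ with $U\subset F\subset W^\perp$. As $V'$ is not isotropic and $U$ is
general, $U$ is a line. For $k=\dim F$, such subspaces $F$ form a family of dimension at
most $m-1+(k-1)(2r-m+1-k)$. If $k\geq2$, this gives
$$
c\geq2r-3+(k-2)\Big(m-1-\frac{k+3}2\Big)\geq2r-3,
$$
a contradiction. So for each member $U$ of $x_i$, either $U$ or its annihilator is a
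line and is the first member of $x$. A general pair of orthogonal lines in $V'$ and
$W'$ consists of two distinct lines. Hence $x_i$ has only one member, and
$\rho(M_i)=1$.

\medskip
\emph{Step 5. Conclusion.}
In each case of Step 4 we have found a member of $x$ that depends only on $x_i$, and
whose values have zero intersection as $x_i$ varies. Members of this kind belonging to
two different factors cannot be nested. Therefore $\fh$ is simple.

In cases (c) and (d), Lemma \ref{lem:picard} now gives $\rho(X)=1$. So either
$X=OG(r,2r+1)$ with $\fg$ of type $B_r$, or $X=\PP^{2r-1}$ with $\fg$ of type $C_r$.
Both are impossible, since $H^0(X,T_X)$ is then of type $D_{r+1}$, respectively
$A_{2r-1}$.

In case (b), Lemma \ref{lem:picard} shows that $x$ has no members other than those of
the flag in $V'$. Thus $M$ is standard.
\end{proof}

\begin{remark}\label{rem:limits}
One might hope that in every rational homogeneous space a normal split submanifold is
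a graph in a closed orbit $M_0\times Z$ of a semisimple subgroup of $G$. This fails
even for $\rho(X)=1$ and $\dim M$ large. Let $X$ be the variety of isotropic planes in
a symplectic space of dimension $2r\geq6$. Fix $F_0\in X$ and a line $l\subset F_0$,
and put
$$
M=\{F : l\subset F\subset F_0^\perp\}\simeq\PP^{2r-4}.
$$
This is a linear subspace of the Pl\"ucker space, so it is normal split there, and
hence also in $X$. Its stabiliser fixes the point $F_0\in M$, so $M$ is not an orbit.
If it were the graph of a morphism $M_0\to Z$, this morphism would be constant, because
the lines of $M$ have degree one. Then $M$ would be an orbit after all.

So the horizontality assumption in Theorem \ref{thm:horizontal} cannot be dropped. We do
not classify the non-horizontal submanifolds outside the range of Theorems
\ref{thm:main} and \ref{thm:divisor}.
\end{remark}

\begin{thebibliography}{Wan99}

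\bibitem[BK94]{BK94} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and
Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem[Bor53]{Bor53} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math.
\textbf{57} (1953).

\bibitem[CM93]{CM93} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Din22]{Din22} C.~Ding, \emph{Splitting submanifolds in rational homogeneous
spaces of Picard number one}, arXiv:2012.14741.

\bibitem[Dyn52]{Dyn52} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie
algebras}, Mat. Sbornik \textbf{30} (1952).

\bibitem[FHa]{FHa} E.~Floris and A.~H\"oring, \emph{Normal split submanifolds of
rational homogeneous spaces}, arXiv:2210.13071.

\bibitem[FHb]{FHb} E.~Floris and A.~H\"oring, \emph{Normal split divisors in rational
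homogeneous spaces}, arXiv:2412.15953.

\bibitem[HLL]{HLL} H.~Hu, C.~Li and Z.~Liu, \emph{Effective good divisibility of
rational homogeneous varieties}, arXiv:2212.03439.

\bibitem[Iha67]{Iha67} S.~Ihara, \emph{Holomorphic imbeddings of symmetric domains},
J. Math. Soc. Japan \textbf{19} (1967).

\bibitem[Jah05]{Jah05} P.~Jahnke, \emph{Submanifolds with splitting tangent sequence},
Math. Z. \textbf{251} (2005).

\bibitem[Mos56]{Mos56} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic
groups}, Amer. J. Math. \textbf{78} (1956).

\bibitem[MOS]{MOS} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{Maximal
disjoint Schubert cycles in rational homogeneous varieties}, arXiv:2211.08216.

\bibitem[Sat65]{Sat65} I.~Satake, \emph{Holomorphic imbeddings of symmetric domains
into a Siegel space}, Amer. J. Math. \textbf{87} (1965).

\bibitem[vdV59]{vdV59} A.~Van de Ven, \emph{A property of algebraic varieties in
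complex projective spaces}, Colloque G\'eom. Diff. Globale (Bruxelles, 1958), 1959.

\bibitem[Wan99]{Wan99} W.~Wang, \emph{Dimension of a minimal nilpotent orbit},
Proc. Amer. Math. Soc. \textbf{127} (1999).

\end{thebibliography}

\end{document}
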